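\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Nbb}{{\mathbb{N}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Tbb}{{\mathbb{T}}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\cf}{c_{\mathrm{F}}}
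\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Chern classes of blow-ups along arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi computed the Chern classes of the normal bundle of a blow-up in an
ambient projective bundle, assuming that the center is regularly embedded.
We remove this assumption. For any center we express the Segre class of the
blow-up in terms of the double point scheme of the projectivized normal cone.
Whenever the blow-up has a normal bundle we compute its Chern classes as
operators, and prove that modulo torsion they are determined by the normal
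cone of the center. This yields a Porteous formula for every projective
birational morphism of nonsingular quasi-projective varieties. In general, no
infinitesimal neighborhood of bounded order determines the answer.

We also obtain blow-up formulas for Chern-Mather and
Chern-Schwartz-MacPherson classes, answering a question of Aluffi.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}\label{lead}
Let $\Til Y$ be the blow-up of a scheme $Y$ along a closed subscheme $X$, and
let $\Til X$ be the exceptional divisor:
\[
\xymatrix@R=20pt@C=20pt{
\Til X \ar[r]^j \ar[d]_g & \Til Y \ar[d]^f \\
X \ar[r]^i & Y
}
\]
Put $\cO(1)=\cO(-\Til X)$ and $\zeta=c_1(\cO(1))$. For nonsingular $X$ and
$Y$, the change in the total Chern class was predicted by Todd and Segre and
determined by Porteous (\cite{Por}; see also \cite{LS} and \cite{Ful},
\S15.4). If $N_X$ is the normal bundle of $X$, then
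\begin{equation}\label{porteous}
c(\Til Y)-f^*c(Y)=j_*(\alpha\cap g^*c(X)),\qquad
\alpha=\frac1\zeta\bigl[c(N_X)-(1-\zeta)\,c(N_X\otimes\cO(1))\bigr].
\end{equation}
Here and below, evident pull-backs of bundles are omitted, and divisions by
$\zeta$ are carried out formally before the expression is evaluated.

Aluffi found a version of \eqref{porteous} for singular schemes. If $X$ is the
zero-scheme of a section of a vector bundle $E$, then $\Til Y$ embeds in the
bundle $P(E)$ of lines in $E$. Theorem~1.2 of \cite{Alu} states that if $X$ is
\emph{regularly embedded} in $Y$, then
\begin{equation}\label{aluffi}
c(N_{\Til Y}P(E))=\frac{c(\Nbb)\,c(\Cbb\otimes\cO(1))}{1-\zeta}.
\end{equation}
The right-hand side is to be expanded in powers of $\zeta$. The constant term
acts as $c(E)$. The other terms are evaluated on $\Til X$, with $N_X$ and
$E|_X/N_X$ in place of $\Nbb$ and $\Cbb$.

\subsection{}
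Our purpose is to dispense with the hypothesis on the center. The embedding
$\Til Y\subseteq P(E)$ is often regular when $X\subseteq Y$ is not; this
happens, for instance, whenever $Y$ and $\Til Y$ are nonsingular. When it is
not regular, the role of $c(N_{\Til Y}P(E))^{-1}\cap[\Til Y]$ is taken by the
Segre class $s(\Til Y,P(E))$. We give a formula for the Segre class in all
cases (Theorem~\ref{main}), and for the Chern class operator whenever it is
defined (Theorem~\ref{operator}). We then determine how much information about
$X\subseteq Y$ such formulas need (Theorem~\ref{depend}).

\subsection{}\label{setup}
Schemes are separated and of finite type over a field, and `nonsingular' means
smooth. Let $Y$ have pure dimension $n$. Let $X$, with ideal sheaf $\cI$, be
the zero-scheme of a section $s$ of a bundle $E$ of rank $r\ge2$. Every closed
subscheme has this form if $Y$ embeds in a nonsingular scheme (\cite{Ful},
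B.8.2). We assume only that $X$ contains no irreducible component of
$Y$.\footnote{If $X$ contains components $Y_i$, of multiplicities $m_i$ in
$Y$, the proof of Theorem~\ref{main} gives the same formula with
$\sum m_i\,s(P(C|_{Y_i}),P(E|_{Y_i}))$ added to $\beta$.}
Let $C\subseteq E|_X$ be the normal cone, so that $\Til X=P(C)$. The
tautological bundle $\cO(-1)$ of $P(E)$ restricts to $\cO(\Til X)$. We put
$Q=E/\cO(-1)$, and denote by $T=Q\otimes\cO(1)$ the relative tangent bundle of
$P(E)$ over $Y$. Thus $c(T)=c(E\otimes\cO(1))$.

Let $B$ be the blow-up of $\Til Y\times_YP(E)$ along the diagonal copy of
$\Til Y$, with projections
\[
p:B\to\Til Y,\qquad q:B\to P(E).
\]
The map $p$ is smooth, and its fibers are blow-ups of $\Pbb^{r-1}$ at a point.
Let $H=P(T|_{\Til Y})$ be the exceptional divisor, $L=\cO_B(H)$, and
$h=c_1(L)$.

The divisor $B_0=p^{-1}(\Til X)$ is the blow-up of $\Til X\times_XP(E|_X)$
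along the diagonal. The inverse image of $\Til X\times_X\Til X$ in $B_0$
contains the Cartier divisor $H\cap B_0$, and we let $R$ be the residual
scheme. This is the \emph{double point scheme} of $g$. It depends only on
$C\subseteq E|_X$, and $q$ maps it to $\Til X$. We write $s^{(k)}(Z,W)$ for the
part of a Segre class $s(Z,W)$ of codimension $k$ in $W$.

\begin{theorem}\label{main}
For every $X\subseteq Y$ as above,
\[
s(\Til Y,P(E))=c(E\otimes\cO(1))^{-1}\cap[\Til Y]+j_*\beta,
\quad\text{where}\quad
\beta=q_*\sum_k\frac{s^{(k)}(R,B)}{(1+h)^{k+1}}\in A_*\Til X.
\]
\end{theorem}

Recall that the Fulton class of a closed subscheme $Z$ of a nonsingular
variety $M$ is $\cf(Z)=c(T_M)\cap s(Z,M)$; it is independent of $M$
(\cite{Ful}, Example~4.2.6). For nonsingular $Y$ and arbitrary $X$, the theorem
therefore reads
\[
\cf(\Til Y)-c(f^*T_Y)\cap[\Til Y]
=j_*\bigl(c(T_Y)\,c(E\otimes\cO(1))\cap\beta\bigr).
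\]

The class $\beta$ has a closed form if $g$ is smooth. This covers all regular
embeddings and, for example, all singular points with nonsingular
projectivized tangent cone.

\begin{corol}\label{closed}
If $g$ is smooth, with relative tangent bundle $T_g$, then
\[
c(E\otimes\cO(1))\cap\beta=c(T_g)\cap g^*s(X,Y)
+\frac1\zeta\left[1-\frac{c(T_g)}{(1-\zeta)\,c(T_g\otimes\cO(-1))}\right]
\cap[\Til X].
\]
\end{corol}

\subsection{}\label{normal}
Let $\Omega_g$ be the sheaf of relative differentials of $g$, and let
\[
\rho:S=\Proj\Sym\Omega_g\longrightarrow\Til X .
\]
Then $S$ is a closed subscheme of $H$, and it too depends only on
$C\subseteq E|_X$.

\begin{theorem}\label{operator}
Assume that $\Til Y$ is regularly embedded in $P(E)$, with normal bundle $N$.
There is an exact sequence on $\Til Y$
\begin{equation}\label{seq}
0\to N^\vee\to T^\vee\to j_*\Omega_g\to0,
\end{equation}
and $S$ is the zero-scheme of the induced section $\varepsilon$ of
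$N\otimes L^\vee$ on $H$. For $w\in A_m\Til Y$, let $w^!\in A_{m-1}S$ be
obtained by pulling $w$ back to $H$ and applying the localized top Chern class
of $\varepsilon$. Then
\[
c(N)\cap w=c(E\otimes\cO(1))\cap\left(w+j_*\rho_*\frac{w^!}{1+h}\right).
\]
\end{theorem}

We check in \S\ref{recover} that this reduces to \eqref{aluffi} for a
regularly embedded center.

For a local complete intersection $Z$, write $T_Z$ for the virtual tangent
bundle and $c(Z)=c(T_Z)\cap[Z]$. Braces $\{\ \}_m$ select the part of
dimension $m$.

\begin{corol}\label{birational}
In the situation of Theorem~\ref{operator}, let $Y$ be a quasi-projective
local complete intersection, and put $\Tbb=T_{\Til X}+\cO(-1)$. Then
\[
c(\Til Y)-c(f^*T_Y)\cap[\Til Y]=
-j_*\rho_*\left(\frac{c(\Tbb)}{1+h}\cap
\left\{\frac{c((T_Y-\Tbb)\otimes L^\vee)}{c(\Tbb)}\cap\cf(S)\right\}_{n-1}
\right).
\]
\end{corol}

As in \eqref{porteous}, the correction term involves only the normal cone and
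$T_Y|_X$. Every projective birational morphism of nonsingular quasi-projective
varieties is the blow-up of some ideal, so the corollary applies to all such
morphisms, in any characteristic.

\subsection{}
The correction terms in \eqref{aluffi} depend only on $N_X\subseteq E|_X$. The
classes $\beta$ and $w^!$, however, are defined by embedding $R$ and $S$ in
schemes over $\Til Y$. One may ask whether they can always be computed from
the normal cone, or at least from a fixed infinitesimal neighborhood of $X$.

\begin{theorem}\label{depend}
\begin{enumerate}
\item[(a)] If $Y$ is nonsingular, then $\beta$ is determined by the first
infinitesimal neighborhood $X\subseteq\Spec(\cO_Y/\cI^2)$ and the surjection
$E^\vee|_X\to\cI/\cI^2$.
\item[(b)] If $Y$ is arbitrary and $\Til Y$ is regularly embedded in $P(E)$,
then $C\subseteq E|_X$ determines $[\Til Y]^!\in A_*(S)_\Qbb$ and the action of
$c(N)$ on $A_*(\Til X)_\Qbb$. For a subvariety $V\not\subseteq\Til X$ of
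$\Til Y$, the class $[V]^!\in A_*(S)_\Qbb$ is determined by $C\subseteq E|_X$
and the subscheme $V\cap\Til X$ of $P(C)$.
\item[(c)] For every $\ell\ge1$ there are two triples $(Y,E,s)$, with $Y$ an
integral projective surface, for which the algebras
$\bigoplus_{k\ge0}\cI^k/\cI^{k+\ell}$ are isomorphic, compatibly with $E$ and
$s$, while the degrees $\int j_*\beta$ are different.
\end{enumerate}
\end{theorem}

Thus, modulo torsion, the normal cone suffices in the whole range in which the
left-hand side of \eqref{aluffi} is defined. By (c), a formula as general as
Theorem~\ref{main} must use information of unbounded order along $X$, as
$s(R,B)$ does. We do not know whether (b) holds with integer coefficients. All
other results in this paper are integral.

\subsection{}\label{csmintro}
In \S1.7 of \cite{Alu}, Aluffi asks for blow-up formulas for other Chern
classes of singular varieties, such as the Chern-Schwartz-MacPherson class,
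for an arbitrary $Y$ and a regularly embedded center. In this subsection we
work over the complex numbers. Let $c_*$ be MacPherson's transformation from
constructible functions to Chow groups (\cite{Mac}; \cite{Ful},
Example~19.1.7). Then $\csm(Y)=c_*(\one_Y)$, and the Chern-Mather class of a
variety is $\cma(Y)=c_*(\Eu_Y)$, where $\Eu_Y$ is the local Euler obstruction.

Let $X$ be regularly embedded, of codimension $d$, and let $\varphi$ be a
constructible function on $Y$. Let $\Phi$ be the vanishing cycle function of
$f^*\varphi$ along the divisor $\Til X$, that is, the nearby cycle function
minus $f^*\varphi|_{\Til X}$. For $\varphi=\one_Y$, its values are the reduced
Euler characteristics of the Milnor fibers of $\Til X$ in $\Til Y$. There are
unique classes $\mu_k\in A_*X$ such that
\[
c_*(\Phi)=\sum_{k=0}^{d-1}\zeta^k\cap g^*\mu_k .
\]

\begin{theorem}\label{csmreg}
With $\alpha$ as in \eqref{porteous},
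\[
c_*(f^*\varphi)-f^*c_*(\varphi)=
j_*\Bigl(\alpha\cap g^*c_*(\varphi|_X)
-\sum_{k=1}^{d-1}\zeta^{k-1}\cap g^*\mu_k\Bigr).
\]
In particular, \eqref{porteous} holds unchanged for $\csm$ if and only if
$\mu_1=\dots=\mu_{d-1}=0$ for $\varphi=\one_Y$.
\end{theorem}

There is also a formula for arbitrary centers. Let $Y$ be a quasi-projective
variety, and let $X$ be as in \S\ref{setup}. Blow up the inverse image of $X$
in the Nash blow-up of $Y$. We obtain a variety $Y'$ with an exceptional
divisor $X'$, a map $\nu:Y'\to\Til Y$, and the pull-back $\cT$ of the Nash
tangent bundle. If $Y$ is nonsingular, then $Y'=\Til Y$ and $\cT=T_Y$.

The derivative of $s$ is a map $\cT|_{X'}\to E|_{X'}$. For $F=E$ or $F=Q$, let
$\pi:P(F^\vee)\to Y'$ be the projection, $F\to\cO_F(1)$ the tautological
quotient, and $\eta=c_1(\cO_F(1))$. Let $J_F\subseteq P(F^\vee|_{X'})$ be the
zero-scheme of the composition $\cT\to E\to F\to\cO_F(1)$, and put
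\[
\gamma_F=\nu_*\left(c(\cT)\,c(E\otimes\cO(1))\cap
\left(\frac{[Y']}{c(F)}+\pi_*\sum_k
\frac{(-1)^{\rk F+k}\,s^{(k)}(J_F,P(F^\vee))}{(1+\eta)^{k+1}}\right)\right).
\]

\begin{theorem}\label{csmgen}
We have $\gamma_Q=\cma(\Til Y)$ and
$\gamma_E=c_*(f^*\Eu_Y\cdot\one_{\Til Y\smallsetminus\Til X})$. In particular,
if $Y$ is nonsingular, then $\csm(\Til Y)=\gamma_E+j_*\csm(P(C))$.
\end{theorem}

For singular $Y$, write $\one_Y=\sum n_V\Eu_V$. Then
$\csm(\Til Y)-j_*\csm(P(C))$ is the sum, with coefficients $n_V$, of the classes
$\gamma_E$ of the subvarieties $V\not\subseteq X$.

\subsection{}
The other extensions of \eqref{porteous} that we know of retain a regularity
hypothesis on the center. They include the symplectic formula of Geiges and
Pasquotto \cite{GP}, and the formulas for weighted blow-ups of
Musta\c t\u a and Musta\c t\u a \cite{MM} and of Arena, Obinna and Abramovich
\cite{AOA}.

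The proof of Theorem~\ref{main} applies the residual intersection method of
double point theory (Laksov \cite{Lak}; \cite{Ful}, \S9.3) to $f$. The point
specific to blow-ups is that $f$ and $g$ have the same double point
\emph{scheme} (Lemma~\ref{ideal}). Theorem~\ref{operator} is the companion
ramification formula; compare Johnson \cite{Joh}. Corollary~\ref{birational}
uses Siebert's expression for a virtual class in terms of the Fulton class
\cite{Sie}. Lemma~\ref{koszul}, used for Theorem~\ref{depend}(b), is in the
spirit of Thomas's $K$-theoretic Fulton class \cite{Tho}.

Sch\"urmann (\cite{Sch}, Corollary~0.3) describes the behavior of $c_*$ under
local complete intersection morphisms. For a blow-up, his answer involves a
function on the normal bundle of $\Til Y$ in $P(E)$. Theorem~\ref{csmreg} is
obtained by combining his result for divisors with the argument used in the
nonsingular case in \cite{Alu}, \S1.9.2. For nonsingular $Y$, the scheme $J_E$
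is the pull-back of the scheme with which Aluffi computes $\csm(X)$ in $A_*Y$
\cite{AluE}; see also \cite{CCE}. Theorem~\ref{csmgen} computes classes in
$A_*\Til Y$. It rests on a theorem of Ginzburg \cite{Gin}, which we globalize
in the manner of Maxim, Rodriguez, Wang and Wu \cite{MRWW}.


\section{Proof of Theorem~\ref{main}}

\subsection{}
Let $\sigma$ be the canonical section of $\cO(\Til X)$. We use the same letter
for a local equation of $\Til X$.

\begin{lemma}\label{ideal}
The ideal of $q^{-1}(\Til Y)$ in $B$ is the product $\cI_H\cdot\cI_R$ of the
ideals of $H$ and $R$ in $B$. Further, $\Omega_f=j_*\Omega_g$.
\end{lemma}

\begin{proof}
On $\Til Y$, the section $s$ is the image of $\sigma$ under
$\cO(-1)\subseteq E$. Hence the section $\bar s$ of $Q$ induced by $s$ on
$P(E)$ vanishes on $\Til Y$.

On $\Til Y\times_YP(E)$, consider the composition $\delta:\cO(-1)\to E\to Q$,
with $\cO(-1)$ taken from the first factor and $Q$ from the second. Its
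zero-scheme is the diagonal $\Delta$, and $\bar s$ pulls back to
$\delta(\sigma)$. Therefore the ideal $\cJ$ of $\Til Y\times_Y\Til Y$ satisfies
\[
\sigma\,\cI_\Delta\subseteq\cJ\subseteq\cI_\Delta .
\]
Pulling back to $B$, we find that $\cJ\cO_B=\cI_H\cdot\cI_{R'}$ for a unique
subscheme $R'$, and that $\sigma\in\cI_{R'}$. So $R'\subseteq B_0$. On the other
hand, $\cJ\cO_{B_0}$ defines the inverse image of $\Til X\times_X\Til X$, and
$H\cap B_0$ is a Cartier divisor in $B_0$. Hence $R'\cap B_0=R$, and $R'=R$.

The same inclusions show that $\sigma$ annihilates
$\Omega_f=\cI_\Delta/(\cI_\Delta^2+\cJ)$. Thus $\Omega_f=j_*j^*\Omega_f$, and
$j^*\Omega_f=\Omega_g$ by base change.
\end{proof}

\subsection{}
The proper map $q$ is an isomorphism over
$P(E|_{Y\smallsetminus X})\smallsetminus\Til Y$, and this open set is dense in
both $B$ and $P(E)$. Segre classes are additive over the components of the
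ambient scheme and are birational invariants (\cite{Ful}, Lemma~4.2 and
Proposition~4.2). Therefore
\[
s(\Til Y,P(E))=q_*s(q^{-1}(\Til Y),B).
\]
By Lemma~\ref{ideal}, $R$ is residual to $H$ in $q^{-1}(\Til Y)$. The residual
formula for Segre classes (\cite{Ful}, Proposition~9.2), applied to each
component of $B$, gives
\begin{align*}
s(q^{-1}(\Til Y),B)
&=s(H,B)+\sum_{k,m\ge0}\binom{k+m}{m}(-h)^m\cap s^{(k)}(R,B)\\
&=s(H,B)+\sum_k\frac{s^{(k)}(R,B)}{(1+h)^{k+1}}.
\end{align*}
The diagonal $\Delta$ has normal bundle $T$, so
$q_*s(H,B)=c(T)^{-1}\cap[\Til Y]$. This proves Theorem~\ref{main}.\hfill\qed

\subsection{Proof of Corollary~\ref{closed}}
Let $W=\Til X\times_X\Til X$ and $N'=T|_{\Til X}/T_g$. Since $g$ is smooth, the
diagonal $\iota:\Til X\to W$ and the inclusion
$W\subseteq\Til X\times_XP(E|_X)$ are regular embeddings. Their normal bundles
are $T_g$ and the pull-back of $N'$ from the second factor. By \cite{Ful},
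B.6.10, $R$ is the blow-up $b:R\to W$ of the diagonal, and it is regularly
embedded in $B_0$ with normal bundle $q^*N'\otimes L^\vee$. The normal bundle
of $B_0$ in $B$ is $p^*\cO(-1)$. Hence
\[
\sum_k\frac{s^{(k)}(R,B)}{(1+h)^{k+1}}
=\frac{[R]}{(1+h)\,c(N_RB\otimes L)}
=\frac{[R]}{(1+h)(1+h-p^*\zeta)\,c(q^*N')},
\]
and therefore
\[
c(T)\cap\beta=c(T_g)\cap q_*\frac{[R]}{(1+h)(1+h-p^*\zeta)}.
\]

Let $t_i$ be the Chern roots of $T_g$, and let $u,z$ be indeterminates. The
Segre class of the diagonal in $W$ is $c(T_g)^{-1}\cap[\Til X]$, so
\[
b_*\frac{[R]}{u+h}=\frac1u\left([W]-\iota_*\frac{[\Til X]}{\prod(u+t_i)}\right).
\]
This is also true where $g$ is \'etale, since there $R$ is the complement of
the diagonal. Subtract the case $u=1$ from the case $u=1-z$, and divide by $z$:
\[
b_*\frac{[R]}{(1+h)(1+h-z)}=\frac{[W]}{1-z}
+\iota_*\,\frac1z\left[\frac{[\Til X]}{\prod(1+t_i)}
-\frac{[\Til X]}{(1-z)\prod(1-z+t_i)}\right].
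\]
Now replace $z$ by the class $\zeta$ of the first factor of $W$, and push
forward to the second factor. By flat base change the first term becomes
$g^*g_*([\Til X]/(1-\zeta))=g^*s(X,Y)$. The corollary follows.\hfill\qed


\section{The normal bundle of the blow-up}

\subsection{Proof of Theorem~\ref{operator}}\label{proofop}
By Lemma~\ref{ideal}, the conormal sequence of $\Til Y\subseteq P(E)$ over $Y$
is $N^\vee\to T^\vee\to j_*\Omega_g\to0$. The first map is an isomorphism off
the Cartier divisor $\Til X$, and $N^\vee$ is locally free, so this map is
injective. This gives \eqref{seq}.

On $H$, the bundle $L$ is the tautological subbundle of $T$, and $\varepsilon$
is the composition $L\to T\to N$. Its zero-scheme is $\Proj\Sym$ of the
cokernel of $N^\vee\to T^\vee$, which is $S$. Both $N$ and $T$ have rank
$e=r-1$. Write $c(T)^{-1}=\sum s_i(T)$. For $k\ge1$,
\begin{align*}
j_*\rho_*\bigl((-h)^{k-1}\cap w^!\bigr)
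&=(p|_H)_*\bigl((-h)^{k-1}c_e(N\otimes L^\vee)\cap (p|_H)^*w\bigr)\\
&=\sum_{i=0}^e c_{e-i}(N)\,s_{i+k-e}(T)\cap w=c_k(N-T)\cap w .
\end{align*}
Sum over $k\ge1$, add $w$, and multiply by $c(T)$.\hfill\qed

\subsection{}\label{recover}
Since $\sigma$ annihilates $j_*\Omega_g$, we have
$\Tor_1^{\cO_{\Til Y}}(j_*\Omega_g,\cO_{\Til X})=\Omega_g(1)$. Restricting
\eqref{seq} to $\Til X$ thus gives an exact sequence
\begin{equation}\label{four}
0\to\Omega_g(1)\to N^\vee|_{\Til X}\to T^\vee|_{\Til X}\to\Omega_g\to0 .
\end{equation}

To recover \eqref{aluffi}, suppose that $X$ is regularly embedded. Then
$S=P(T_g)$ is regularly embedded in $H$, and its normal bundle has class
$(T-T_g)\otimes L^\vee+\cO(-1)$. By \eqref{four}, the excess bundle of
$\varepsilon$ has the class of $T_\rho\otimes\cO(-1)$, where
$T_\rho=(T_g\otimes L^\vee)/\cO$. The excess intersection formula (\cite{Ful},
Theorem~6.3) gives
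\[
w^!=\ctop(T_\rho\otimes\cO(-1))\cap\rho^*j^*w .
\]
Write $\otimes\, z$ for the formal twist which adds an indeterminate $z$ to all
Chern roots. Then
$z\,\ctop(T_\rho\otimes z)=\ctop(T_g\otimes L^\vee\otimes z)$, and the
computation in \S\ref{proofop} shows that
\[
\rho_*\frac{w^!}{1+h}
=\frac1z\left[\frac{c(T_g\otimes z)}{c(T_g)}-1\right]_{z=-\zeta}\cap j^*w .
\]
Since $T_g=(N_X/\cO(-1))\otimes\cO(1)$, Theorem~\ref{operator} now says that,
with the convention of \S\ref{lead},
\[
\frac{c(N)}{c(E\otimes\cO(1))}
=\frac{c(\Nbb)}{(1-\zeta)\,c(\Nbb\otimes\cO(1))}.
\]
Multiplying by $c(E\otimes\cO(1))=c(\Nbb\otimes\cO(1))\,c(\Cbb\otimes\cO(1))$
yields \eqref{aluffi}.

\subsection{Proof of Corollary~\ref{birational}}
The schemes $\Til Y$, $\Til X$, $H$ are local complete intersections. In
$K$-theory,
\[
N=T+T_Y-T_{\Til Y},\qquad T_{\Til Y}|_{\Til X}=\Tbb,\qquad
T_H=T_{\Til Y}+T\otimes L^\vee-\cO .
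\]
Embed $H$ as a closed subscheme of a nonsingular variety $M$ to which
$G=N\otimes L^\vee$ extends. Since a twist of $G$ is globally generated, we may
take for $M$ the product of a Grassmannian and an open subset of a projective
space.

In the total space of the extended bundle, the zero-section $M$ and the graph
of $\varepsilon$ are regularly embedded and meet along $S$. Their intersection
product may be computed in either order (\cite{Ful}, Theorem~6.4). Hence
\begin{align*}
[\Til Y]^!&=\bigl\{c(G)\,c(N_HM)\cap s(S,M)\bigr\}_{n-1}
=\left\{\frac{c(G)}{c(T_H)}\cap\cf(S)\right\}_{n-1}\\
&=\left\{\frac{c((T_Y-\Tbb)\otimes L^\vee)}{c(\Tbb)}\cap\cf(S)\right\}_{n-1}.
\end{align*}
It remains to apply Theorem~\ref{operator} to $w=[\Til Y]$ and to multiply by
$c(T_{\Til Y})/c(T)$.\hfill\qed


\section{Proof of Theorem~\ref{depend}}

\subsection{Proof of (a)}
Let $\cS=\bigoplus\cI_R^k/\cI_R^{k+1}$ be the algebra of the normal cone of $R$
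in $B$. The inclusion $\cI_{B_0}\subseteq\cI_R$ gives a map
$p^*\cO(1)|_R\to\cS_1$, whose cokernel is the conormal sheaf $\cN$ of $R$ in
$B_0$. Let $\mathfrak a\subseteq\cS$ be the ideal generated by the image of
this map. The algebra $\cS[t,t^{-1}\mathfrak a]$, with $\deg t=0$, defines a
flat family of cones over $R$. It specializes $\Spec\cS$ to
\[
\Gamma=\Spec\Bigl(\bigoplus_m\mathfrak a^m/\mathfrak a^{m+1}\Bigr)
\subseteq\Spec\Sym\bigl(\cN\oplus p^*\cO(1)|_R\bigr).
\]
The projective completions of the two cones are fibers of a flat family, so
$s(R,B)$ is the Segre class of $\Gamma$. The cone on the right depends only on
$C\subseteq E|_X$.

Suppose then that two triples $(Y_1,E_1,s_1)$ and $(Y_2,E_2,s_2)$, with $Y_1$
and $Y_2$ nonsingular, have the same data as in (a). It suffices to show that
they give the same closed subschemes $C$ and $\Gamma$. The constructions
commute with flat base change, so this may be checked over the complete local
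rings $A_1$, $A_2$ of $Y_1$, $Y_2$ at each closed point of $X$.

Let $I_1$, $I_2$ be the ideals of $X$ in these rings. By smoothness, the given
isomorphism $A_2/I_2^2\to A_1/I_1^2$ lifts to a local homomorphism
$\theta:A_2\to A_1$. It is an isomorphism on residue fields and cotangent
spaces, so it is an isomorphism of complete regular local rings. Choose bases
of $E_1$ and $E_2$ which agree on $X$, and regard $s_1$, $s_2$ as column
vectors. Then $\theta(s_2)\equiv s_1$ modulo $I_1^2$. The entries of $s_1$
generate $I_1$, so $\theta(s_2)=(1+u)s_1$ for a matrix $u$ with entries in
$I_1$.

Thus the completed triples are isomorphic, by an isomorphism which induces the
given identification of $E_1|_X$ with $E_2|_X$. It follows that they define the
same $C$ and the same $\Gamma$.\hfill\qed

\subsection{}
For (b) we need two lemmas. Let $K_\circ Z$ be the Grothendieck group of
coherent sheaves on a scheme $Z$. We use the Riemann-Roch isomorphism
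$\tau:(K_\circ Z)_\Qbb\to A_*(Z)_\Qbb$ of \cite{Ful}, \S18.3. It satisfies
$\tau(F\otimes\cM)=\ch(F)\cap\tau(\cM)$ for vector bundles $F$. If $Z$ is pure
dimensional, then $\tau(\cO_Z)$ equals $[Z]$ plus terms of lower dimension.

\begin{lemma}\label{tor}
Assume that $\Til Y$ is regularly embedded in $P(E)$. For every morphism
$Z\to\Til X$, the action of the Chern classes of $N$ on $A_*(Z)_\Qbb$ is
determined by $C\subseteq E|_X$.
\end{lemma}

\begin{proof}
Let $\cM$ be a coherent sheaf on $Z$, and put
$\cM_i=\Tor_i^{\cO_{\Til X}}(\Omega_g,\cM)$. Let $\cG$ be the image of the
middle map in \eqref{four}, so that $\Tor_1^{\cO_{\Til X}}(\cG,\cM)=\cM_2$.
Tensoring the two halves of \eqref{four} by $\cM$ gives exact sequences
\begin{gather*}
0\to\cM_1\to\cG\otimes\cM\to T^\vee\otimes\cM\to\cM_0\to0,\\
0\to\cM_2\to\cM_0(1)\to N^\vee\otimes\cM\to\cG\otimes\cM\to0 .
\end{gather*}
Hence, in $K_\circ Z$,
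\[
[N^\vee\otimes\cM]=[T^\vee\otimes\cM]-[\cM_0]+[\cM_1]-[\cM_2]+[\cM_0(1)].
\]
The right-hand side involves only $\cM$ and $C\subseteq E|_X$. Applying $\tau$,
we see that the operator $\ch(N^\vee)$ on $A_*(Z)_\Qbb$ is determined. So are
its homogeneous parts, and the Chern classes are polynomials in these.
\end{proof}

For a locally free sheaf $\cG$, put $\lambda_t(\cG)=\sum[\Lambda^i\cG]\,t^i$.

\begin{lemma}\label{koszul}
Let $Z$ be a closed subscheme of a scheme $W$. Let $\cG\to\cO_W$ be a map from
a locally free sheaf whose image is the ideal of $Z$, and let $K(\cG)$ be its
Koszul complex. Then
\[
\Theta(Z,W)=\lambda_t(\cG)^{-1}\sum_i[H_i(K(\cG))]\,t^i\in(K_\circ Z)[[t]]
\]
is independent of $\cG\to\cO_W$.
\end{lemma}

\begin{proof}
Koszul homology is annihilated by the ideal of $Z$, so the series is defined.
It suffices to compare $\cG$ with $\cG\oplus\cG'$, where $\cG'$ is a second
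choice. Filter $K(\cG\oplus\cG')$ by the subcomplexes
$K(\cG)\otimes\Lambda^{\le m}\cG'$. The quotients are the complexes
$K(\cG)\otimes\Lambda^m\cG'$, shifted by $m$.

Locally, $\cG'\to\cO_W$ factors through a map $\psi:\cG'\to\cG$. The
automorphism $(x,x')\mapsto(x+\psi x',x')$ then identifies the filtered complex
with the direct sum of these quotients. So the spectral sequence of the
filtration degenerates, and
\[
[H_i(K(\cG\oplus\cG'))]=\sum_m[H_{i-m}(K(\cG))\otimes\Lambda^m\cG'].
\]
The lemma follows, since
$\lambda_t(\cG\oplus\cG')=\lambda_t(\cG)\lambda_t(\cG')$.
\end{proof}

\subsection{Proof of (b)}
The assertion about $A_*(\Til X)_\Qbb$ is contained in Lemma~\ref{tor}. Let $V$
be either $\Til Y$ or a subvariety not contained in $\Til X$, and let
$m=\dim V$. Then $D=V\cap\Til X$ is a Cartier divisor in $V$. Let
$S_D\subseteq H_D\subseteq H_V$ be the restrictions of $S$ and $H$ over $D$
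and $V$.

Let $K$ be the Koszul complex of
$\varepsilon^\vee:N^\vee\otimes L\to\cO$ on $H_V$, with homology sheaves
$\cH_i$. The zero-scheme of $\varepsilon$ on $H_V$ is $S_D$, which is a
subscheme of $H_D$. Hence $\sigma$ annihilates every $\cH_i$. The long exact
sequence of
\[
0\to K(1)\xrightarrow{\ \sigma\ }K\to K|_{H_D}\to0
\]
therefore breaks into short exact sequences
\[
0\to\cH_i\to H_i(K|_{H_D})\to\cH_{i-1}(1)\to0 .
\]
Now $K|_{H_D}$ is a Koszul complex for $S_D\subseteq H_D$. Thus, in
$(K_\circ S_D)[[t]]$,
\[
\sum_i[\cH_i]\,t^i=
\frac{\lambda_t(N^\vee\otimes L)}{1+[\cO(1)]\,t}\;\Theta(S_D,H_D).
\]
By Lemma~\ref{koszul}, $\Theta(S_D,H_D)$ depends only on $C\subseteq E|_X$ and
$D$. By Lemma~\ref{tor}, so does the action of $\lambda_t(N^\vee\otimes L)$ on
$(K_\circ S_D)_\Qbb[[t]]$, because the Chern characters of the exterior powers
are polynomials in $h$ and the $c_i(N)$. Hence these data determine every class
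$\tau(\cH_i)$.

Finally, the local Riemann-Roch formula for a Koszul complex (\cite{Ful},
Example~18.3.12 and Corollary~18.1.2) states that
\[
\sum_i(-1)^i\tau(\cH_i)=\td(N\otimes L^\vee)^{-1}\cap
\varepsilon^!\,\tau(\cO_{H_V}),
\]
where $\varepsilon^!$ is the localized top Chern class. The part of dimension
$m-1$ on the right is $\varepsilon^![H_V]$, whose image in $A_*(S)_\Qbb$ is
$[V]^!$.\hfill\qed

\subsection{Proof of (c)}
Let $Z\subseteq\Pbb^5$ be the cone over a cubic scroll, given in coordinates
$x_0,x_1,z_0,z_1,z_2,t$ by
\[
\rk\begin{pmatrix}x_0&z_0&z_1\\x_1&z_1&z_2\end{pmatrix}\le1 .
\]
Fix a prime $a>\ell+1$. For $b=\ell$ and $b=\ell+1$, let $Y_b\subseteq Z$ be
defined by
\[
G_b=z_0^a-x_1^b\,t^{a-b}.
\]
Take $E=\cO_{\Pbb^5}(1)^{\oplus2}$ and $s=(x_0,x_1)$. Then $X$ is supported on
a line.

The homogeneous coordinate ring of $Z$ is a domain, and it is graded by the
degree in $x_0,x_1$. The powers of $I=(x_0,x_1)$ form the corresponding
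filtration, and the lowest term $z_0^a$ of $G_b$ has degree $0$. Hence
$(G_b)\cap I^k=G_bI^k$. So on $Y_b$ the sheaf $\cI^k/\cI^{k+\ell}$ is
associated with
\[
I^k/(I^{k+\ell}+G_bI^k)=I^k/(I^{k+\ell}+z_0^aI^k),
\]
which does not depend on $b$.

To compute $\beta$, let $\Til Z\subseteq Z\times\Pbb^1$ be defined by
\begin{equation}\label{scroll}
y_1x_0=y_0x_1,\qquad y_1z_0=y_0z_1,\qquad y_1z_1=y_0z_2 .
\end{equation}
This is a $\Pbb^2$-bundle over $\Pbb^1$, with fiber coordinates
$(\sigma:u:t)$, where $x_i=\sigma y_i$ and $z_i=u\,y_0^{2-i}y_1^i$. The map
$\Til Z\to Z$ is an isomorphism away from the vertex. The fiber over the vertex
is the curve $\Sigma=\{\sigma=u=0\}\cong\Pbb^1$. Its normal bundle is the sum
of line bundles of degrees $-1$ and $-2$, with coordinates $\sigma$ and $u$.

The inverse image of $Y_b$ in $\Til Z$ has equation
\[
u^ay_0^{2a}=\sigma^by_1^b\,t^{a-b}.
\]
This binomial is irreducible because $\gcd(a,b)=1$. So the inverse image is
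integral. The Cohen-Macaulay surface $Y_b$ is then integral as well, and its
inverse image is $\Til Y_b\subseteq Y_b\times\Pbb^1=P(E)$.

Since $r=2$, we have $B=\Til Y_b\times\Pbb^1$. Let $y'$ be the coordinates on
the last factor. The equations \eqref{scroll} pull back under $q$ to generators
of the ideal $(\sigma,u)\cdot(y_0y_1'-y_1y_0')$. By Lemma~\ref{ideal},
$R=\Sigma\times\Sigma$. On $R$, the map $q$ is the second projection and $h$ is
the class of the diagonal.

As $b<a$, the normal cone of $\Sigma$ in $\Til Y_b$ is the hypersurface
$\sigma^by_1^b=0$ in the normal bundle of $\Sigma$ in $\Til Z$. Its components
are the line bundle of degree $-2$ and one fiber, each with multiplicity $b$.
Their Segre classes are $[\Sigma]+2[\mathrm{pt}]$ and $[\mathrm{pt}]$. Hence
\[
s^{(1)}(R,B)=b\,[\Sigma\times\Sigma],\qquad
s^{(2)}(R,B)=3b\,[\mathrm{pt}\times\Sigma],
\]
and the other parts vanish. Therefore
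\[
\beta=q_*\left(\frac{b\,[\Sigma\times\Sigma]}{(1+h)^2}
+\frac{3b\,[\mathrm{pt}\times\Sigma]}{(1+h)^3}\right)
=b\,[\Sigma]-3b\,[\mathrm{pt}].
\]
The degree $-3b$ is different for the two values of $b$.\hfill\qed


\section{Chern-Schwartz-MacPherson and Chern-Mather classes}

\subsection{Proof of Theorem~\ref{csmreg}}
We use two known formulas. The first, which holds for any Cartier divisor, is
Sch\"urmann's form of Verdier's specialization theorem (\cite{Ver};
\cite{Sch}, Corollary~0.2):
\[
j^*c_*(f^*\varphi)=c(\cO(\Til X))\cap c_*(f^*\varphi|_{\Til X})+c_*(\Phi).
\]
The second, which holds for any smooth morphism, is due to Yokura
(\cite{Yok}, Theorem~2.2):
\[
c_*(g^*(\varphi|_X))=c(T_g)\cap g^*c_*(\varphi|_X).
\]
Here $c(T_g)=c(N_X\otimes\cO(1))$.

Let $\xi$ be the left-hand side minus the right-hand side in the theorem. Since
$j^*j_*=-\zeta$ and $j^*f^*=g^*i^*$, the two formulas give
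\[
j^*\xi=g^*\bigl(c(N_X)\cap c_*(\varphi|_X)+\mu_0-i^*c_*(\varphi)\bigr)
\in g^*A_*X .
\]
Next, $\alpha=\zeta^d+(d-1+c_1(N_X))\,\zeta^{d-1}+\cdots$, where the omitted
terms have lower degree in $\zeta$. So $g_*(\alpha\cap g^*x)=(d-1)x$ for
$x\in A_*X$. The terms $\zeta^{k-1}\cap g^*\mu_k$ push forward to zero. The
fibers of $g$ have Euler characteristic $d$, so
$f_*f^*\varphi=\varphi+(d-1)\,\varphi\cdot\one_X$, while $f_*f^*$ is the
identity on $A_*Y$. By the covariance of $c_*$ we get $f_*\xi=0$.

By \cite{Ful}, Proposition~6.7, every class on $\Til Y$ can be written as
$f^*y+j_*x$ with $g_*x=0$. For $\xi$ we have $y=f_*\xi=0$. Hence
$\xi=j_*\sum_{k=0}^{d-2}\zeta^k\cap g^*x_k$ for some $x_k\in A_*X$, and
\[
j^*\xi=-\sum_{k=0}^{d-2}\zeta^{k+1}\cap g^*x_k .
\]
By the projective bundle theorem, this lies in $g^*A_*X$ only if all $x_k$
vanish. So $\xi=0$. The same computation shows that $j_*$ is injective on
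$\ker g_*$, which gives the last assertion of the theorem.\hfill\qed

\subsection{}
The proof of Theorem~\ref{csmgen} requires a logarithmic version of the
definition of the Chern-Mather class. It is a variant of \cite{MRWW},
Theorem~1.1, which we need in the Chow group of the singular variety itself.

\begin{lemma}\label{lognash}
Let $V$ be a quasi-projective complex variety, and let $D$ be an effective
Cartier divisor with local equation $\sigma$. Let $\kappa:\hat V\to V$ be a
proper birational map of varieties such that the sheaf $\hat\Omega$ of rational
forms on $\hat V$ generated by $\Omega_V$ and $d\sigma/\sigma$ is locally free.
Then
\[
c_*(\Eu_V\cdot\one_{V\smallsetminus D})
=\kappa_*\bigl(c(\hat\Omega^\vee)\cap[\hat V]\bigr).
\]
\end{lemma}

\begin{proof}
Embed $V$ in a nonsingular variety $M$ carrying a line bundle $\cL$ that
extends $\cO(D)$. The characteristic cycle of a constructible function on $V$
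is defined by linearity from $\CC(\Eu_Z)=(-1)^{\dim Z}[T^*_ZM]$. The conormal
space $T^*_ZM$ is the birational image of the conormal bundle on the Nash
blow-up of $Z$. Hence, for every constructible function $\psi$ on $V$,
\begin{equation}\label{cc}
c_*(\psi)=\bigl(c(\Omega_M)\cap s(\CC(\psi))\bigr)^\vee\in A_*V .
\end{equation}
Here $s$ is the Segre class of cones, extended linearly, and ${}^\vee$
multiplies the part of dimension $k$ by $(-1)^k$.

Let $\cP$ be the bundle of first-order principal parts of $\cL$, tensored by
$\cL^\vee$. It is an extension
\[
0\to\Omega_M\to\cP\xrightarrow{\ u\ }\cO_M\to0 .
\]
The connection on $\cL|_{V\smallsetminus D}$ for which the canonical section is
horizontal defines a surjection $\kappa^*\cP\to\hat\Omega$. In a local
trivialization of $\cL$ it is given by
$(\omega,u)\mapsto\omega-u\,d\sigma/\sigma$. Let $\cK$ be its kernel. The total
space of $\cK$ maps properly and birationally onto a cone
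$\Lambda^\sharp\subseteq\cP|_V$. Locally, after extending $\sigma$ to $M$, this
cone is the closure of
\[
\{(\omega+u\,d\sigma/\sigma,\;u)\ :\ \omega\in T^*_VM,\ \sigma\ne0\}.
\]

Ginzburg's theorem (\cite{Gin}, Theorem~3.2) states that the divisor $\Lambda$
cut on $\Lambda^\sharp$ by $u=0$ is the characteristic cycle of
$(-1)^{\dim V}\Eu_V\cdot\one_{V\smallsetminus D}$. (The theorem concerns the
direct image from $\{\sigma\ne0\}$. On constructible functions this agrees with
extension by zero; see \cite{MRWW}, \S2.1.)

The projective completion of $\Lambda$ is cut out in that of $\Lambda^\sharp$
by a section of the dual tautological bundle, and
$\dim\Lambda^\sharp>\dim V$. Hence $s(\Lambda)=s(\Lambda^\sharp)$, and
\[
c(\Omega_M)\cap s(\Lambda)
=\kappa_*\left(\frac{c(\cP)}{c(\cK)}\cap[\hat V]\right)
=\kappa_*\bigl(c(\hat\Omega)\cap[\hat V]\bigr).
\]
The statement follows from \eqref{cc}.
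\end{proof}

\subsection{Proof of Theorem~\ref{csmgen}}
Let $F$ be $E$ or $Q$, and let $m=\rk F$. On $Y'$, let $G$ be the fiber product
of the two maps of sheaves $\cT\to F|_{X'}$ and $F\to F|_{X'}$. There is an
exact sequence
\[
0\to F\otimes\cO(1)\to G\to\cT\to0 .
\]
So $G$ is locally free, and $c(G)=c(\cT)\,c(E\otimes\cO(1))$ for both choices
of $F$. Let $\phi:G\to F$ be the second projection.

Locally write $s=(a_1,\dots,a_r)$, and let $A:\cT\to F$ be the map induced by
$(da_1,\dots,da_r)$. Then $G\cong\cT\oplus F$ and $\phi=(A,\sigma)$. In
particular, $\phi$ is generically surjective, and $J_F$ is the zero-scheme of
$G\to\cO_F(1)$ in $P(F^\vee)$.

Choose a proper birational map of varieties $\kappa:\hat Y\to Y'$ such that the
image $F'$ of $\kappa^*\phi$ is locally free. The kernel $K_F$ of
$\kappa^*\phi$ is then a vector bundle, and
\begin{equation}\label{kernel}
c(K_F)=c(\cT)\,c(E\otimes\cO(1))\,c(F')^{-1}.
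\end{equation}

We first identify $K_F$. Its dual is the quotient of $G^\vee$ by the saturation
of the image of $F^\vee$. The map
$(\omega,\lambda)\mapsto\omega-A^\vee\lambda/\sigma$ identifies this quotient
with the sheaf of rational forms generated by $\Omega_Y$ and by the forms
\[
\frac1\sigma\sum_i\lambda_i\,da_i,\qquad\lambda\in F^\vee\subseteq E^\vee .
\]
On the chart where $\sigma=a_r$, put $x_i=a_i/a_r$. The standard basis of
$Q^\vee$ gives the forms $(da_i-x_i\,da_r)/\sigma=dx_i$ for $i<r$, and $E^\vee$
gives in addition $d\sigma/\sigma$. So $K_Q^\vee$ is the sheaf generated by
$\Omega_{\Til Y}$, and $K_Q$ is the pull-back of the Nash tangent bundle of
$\Til Y$. Likewise, $K_E^\vee$ is the sheaf $\hat\Omega$ of Lemma~\ref{lognash}
for $\Til X\subseteq\Til Y$. Consequently
\[
\nu_*\kappa_*\bigl(c(K_F)\cap[\hat Y]\bigr)=
\begin{cases}
\cma(\Til Y)&\text{if }F=Q,\\
c_*(f^*\Eu_Y\cdot\one_{\Til Y\smallsetminus\Til X})&\text{if }F=E.
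\end{cases}
\]

By \eqref{kernel}, it remains to compute $\kappa_*(c(F')^{-1}\cap[\hat Y])$.
Let $W$ be the closure of the graph of the birational map from $P(F'^\vee)$ to
$P(F^\vee)$. On $W$, the map $F'\to\cO_F(1)$ factors through the tautological
quotient $\cO_{F'}(1)$, since it does so generically. The zero divisor $D$ of
$\cO_{F'}(1)\to\cO_F(1)$ is the inverse image of $J_F$. Hence
$c_1(\cO_{F'}(1))=\eta-D$. Push forward to $Y'$ the identity
\[
\frac{[W]}{1+\eta-D}
=\frac{[W]}{1+\eta}+\sum_{k\ge1}\frac{D^k\cap[W]}{(1+\eta)^{k+1}}.
\]
The left-hand side gives $(-1)^{m-1}\kappa_*(c(F')^{-1}\cap[\hat Y])$, and the
first term on the right gives $(-1)^{m-1}c(F)^{-1}\cap[Y']$. By birational
invariance, $D^k\cap[W]$ maps to $(-1)^{k-1}s^{(k)}(J_F,P(F^\vee))$ in
$P(F^\vee)$. Therefore
\[
\kappa_*\frac{[\hat Y]}{c(F')}=\frac{[Y']}{c(F)}
+\pi_*\sum_k\frac{(-1)^{m+k}\,s^{(k)}(J_F,P(F^\vee))}{(1+\eta)^{k+1}}.
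\]
Together with \eqref{kernel}, this shows that
$\nu_*\kappa_*(c(K_F)\cap[\hat Y])=\gamma_F$, and completes the
proof.\hfill\qed


\end{document}
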